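# When is the Atiyah class equivariant?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ricolfi, and in greater generality Kuhn, proved that the Atiyah class of a perfect complex is equivariant provided the complex lifts to the equivariant derived category. We replace this hypothesis by two weaker ones and determine exactly for which connected affine groups $G$ each suffices. A cocycle in the ordinary derived category suffices if and only if the unipotent radical of $G$ has dimension at most 2. For complexes with proper support, vanishing of the contraction of the Atiyah class with $\operatorname{Lie}G$ suffices if and only if the unipotent radical has dimension at most 1 and the semisimple part is simply connected. For every $G$, both conditions suffice after passing far enough up an explicit tower of extensions of $G$. No simplicity, rigidity or vanishing of negative Ext groups is assumed.

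## 1. Introduction

We work over $k=\mathbb C$. Let $G$ be a connected affine algebraic group with Lie algebra $\mathfrak g$ and Levi decomposition $G=U\rtimes L$. Let $X$ be a separated noetherian $G$-scheme, with action and projection $\sigma,p\colon G\times X\to X$. For an affine group scheme $H$ acting on $X$, put
$$D(X)=D(\operatorname{QCoh}X),\qquad D_H(X)=D(\operatorname{QCoh}^HX),$$
and let $\Phi\colon D_H(X)\to D(X)$ be the forgetful functor.

Let $E$ be a perfect complex on $X$, and let
$$\operatorname{At}_E\colon E\to E\otimes\mathbb L_X[1]$$
be its Atiyah class, with values in the truncated cotangent complex. We allow either the truncation of Illusie's class [I], for any $X$, or the Huybrechts–Thomas class [HT], when $X$ embeds equivariantly in a smooth separated $G$-scheme. Following [R], we call $\operatorname{At}_E$ *$H$-equivariant* if this morphism lifts along $\Phi$.

### Known results

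**Theorem 0 (Ricolfi [R], Kuhn [K]).** *Let $H\to G$ be a homomorphism of connected affine algebraic groups. Every lift of $E$ to $D_H(X)$ makes $\operatorname{At}_E$ $H$-equivariant.*

For the Huybrechts–Thomas class this is the main theorem of [R]. Kuhn constructs Illusie's class for any morphism of algebraic stacks, compatibly with pullback. Applied to $[X/H]\to BH$, this gives the statement for any $X$, since $D^b_{\mathrm{qc}}([X/H])=D^b_H(X)$ [HNR, Appendix C].

The remaining hypothesis, that $E$ lifts, has two evident necessary conditions.

* $E$ has a **cocycle**. This is an isomorphism $\theta\colon p^*E\to\sigma^*E$ in $D(G\times X)$ such that
$$(\mu\times1)^*\theta=(1\times\sigma)^*\theta\circ p_{23}^*\theta$$
in $D(G\times G\times X)$, where $\mu$ is the group law. No higher homotopies are given.
* The map $\kappa_E\colon\mathfrak g\to\operatorname{Ext}^1(E,E)$ vanishes. Here $\kappa_E(\xi)$ is the contraction of $\operatorname{At}_E$ with the vector field $\mathbb L_X\to\Omega_X\to\mathcal O_X$ of $\xi$.

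The best converses I know are the following.

* A cocycle gives a lift if $\operatorname{Ext}^{<0}(E,E)=0$, by gluing [BBD, 3.2.4]. It also does if $G$ is reductive, by Elagin [E, Theorem 9.6].
* Polishchuk [P, Lemma 2.2] lifts *exceptional* objects on smooth projective varieties, when $\operatorname{Pic}G=0$ and $G$ has no nontrivial central extension by $\mathbb G_m$.
* For $G=\mathbb G_m$, Toën and Seidel [S, §1] lift *rigid simple* perfect modules over proper dg algebras, allowing negative Ext groups.

### New results

We first define a tower of groups that does not depend on $X$ or $E$. Choose an isogeny $\widetilde L\to L$ from a connected group with simply connected derived subgroup, taking $\widetilde L=L$ if possible. Choose an $L$-stable complement $\mathfrak v$ to $[\mathfrak u,\mathfrak u]$ in $\mathfrak u=\operatorname{Lie}U$. Let $\mathfrak f_n$ be the free Lie algebra on $\mathfrak v$ modulo brackets of length greater than $n$. For $n\geq1$ at least the nilpotency class of $U$, there is a natural surjection
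$$G_n:=\exp(\mathfrak f_n)\rtimes\widetilde L\longrightarrow G .$$
If $\dim U\le1$, then $G_n=U\rtimes\widetilde L$ is a finite cover of $G$ independent of $n$.

**Theorem 1.**

1. *If $\dim U\le2$ and $E$ has a cocycle, then $\operatorname{At}_E$ is $G$-equivariant.*
2. *For any $G$, if $E$ has a cocycle, then $\operatorname{At}_E$ is $G_n$-equivariant for $n\gg0$.*
3. *For every $G$ with $\dim U\ge3$, some smooth projective $G$-variety carries a perfect complex that has a cocycle but whose Atiyah class is not $G$-equivariant.*

Under a properness assumption, the Atiyah class detects its own equivariance.

**Theorem 2.** *Let $X$ be of finite type. Suppose there is a morphism from $X$ to an affine scheme $S$ of finite type such that $\operatorname{Supp}E$ is proper over $S$. For any $G$, the following are equivalent:*

* (a) *$\kappa_E=0$.*
* (b) *$E$ is a direct summand of $\Phi F$ for some $F\in D^b(\operatorname{Coh}^GX)$.*

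*If $X$ embeds equivariantly in a smooth separated $G$-scheme, $F$ can be taken perfect, so that $\operatorname{At}_E$ is a direct summand of a $G$-equivariant Atiyah class.*

*If $\operatorname{Supp}E$ is proper over $k$, then* (a) *and* (b) *are also equivalent to each of:*

* (c) *$g^*E\cong E$ for all $g\in G(k)$.*
* (d) *$\operatorname{At}_E$ is $G_n$-equivariant for $n\gg0$.*

**Theorem 3.** *The following conditions on $G$ are equivalent:*

1. *For every $X$ of finite type and every perfect $E$ with proper support, $\operatorname{At}_E$ is $G$-equivariant if and only if $\kappa_E=0$.*
2. *$\dim U\le1$ and $[L,L]$ is simply connected.*

*Moreover, if $\dim U\ge2$, then for every $n$ some smooth projective $G$-variety carries a rank 2 vector bundle $E$ with $\kappa_E=0$ whose Atiyah class is not $G_n$-equivariant.*

Thus for tori, $\mathrm{GL}_r$, $\mathrm{SL}_r$ or $\mathbb G_a\rtimes\mathbb G_m$, and for any perfect complex with proper support, the hypothesis of Theorem 0 reduces to the vanishing of $\dim G$ classes in $\operatorname{Ext}^1(E,E)$.

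The general route, from a first-order obstruction to a weak action to a strict one, is that of [P] and [S]. The additional ingredients here are a strictification in cohomological dimension two (§3), the tower $G_n$ (§4), the treatment of arbitrary endomorphism algebras (§5), and a geometric realisation of group cohomology classes as obstructions (§6).

## 2. Preliminaries

Let $H$ be an affine group scheme, not necessarily of finite type, acting on $X$. We again write $\sigma,p\colon H\times X\to X$, and put $A=\mathcal O(H)$.

The functor $T=p_*\sigma^*$ on $\operatorname{QCoh}X$ is exact and commutes with colimits. It is a comonad. Its counit $c\colon T\to\mathrm{id}$ is restriction to the identity of $H$, and its comultiplication $\delta\colon T\to T^2$ is pullback along the group law.

Equivariant sheaves are the same as $T$-comodules. So $\Phi$ has an exact right adjoint $\operatorname{Av}$ with $\Phi\operatorname{Av}=T$, and the adjunction passes to derived categories. A morphism $f\colon F\to\operatorname{Av}E'$ corresponds to $c\circ\Phi f$. In particular,
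$$\Phi f=0\ \Longrightarrow\ f=0\qquad\text{for } f\colon F\to \operatorname{Av}E' \text{ in } D_H(X).\tag{1}$$

**Lemma 2.1.** *Every $M\in\operatorname{QCoh}^HX$ is the union of its coherent equivariant subsheaves. Every object of $D_H(X)$ with bounded coherent cohomology is isomorphic to a bounded complex of coherent equivariant sheaves.*

*Proof.* Let $\rho\colon M\to\operatorname{Av}\Phi M$ be the coaction. For a coherent subsheaf $M'\subset\Phi M$, the equivariant subsheaf $\rho^{-1}(\operatorname{Av}M')$ is contained in $M'$, because $c\rho=1$. Hence it is coherent. These subsheaves exhaust $M$, since $TM=\bigcup TM'$.

For the second claim, truncate to get a bounded complex $(F,d)$. By descending induction choose coherent equivariant subsheaves $P^i\subset d^{-1}(P^{i+1})$ that surject onto $P^{i+1}\cap\operatorname{im}d$ and whose cycles surject onto $\mathcal H^i(F)$. Then $P\to F$ is a quasi-isomorphism. ∎

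All representations are rational, and group cohomology is Hochschild cohomology, which commutes with filtered colimits. If $H^i(H,-)$ vanishes on finite-dimensional modules, it therefore vanishes on all modules. By dimension shifting, so does $H^j(H,-)$ for $j\ge i$.

By [Ho], $H^i(G,V)=H^i(\mathfrak u,V)^L$. This vanishes for $i>\dim U$. For $i=\dim U$ and $V=\Lambda^{i}\mathfrak u$ it equals $k$, since $\mathfrak u$ is unimodular. Consequently,
$$H^i(G,V)=0\text{ for all finite-dimensional }V\iff i>\dim U.\tag{2}$$

## 3. Strictifying cocycles

**Proposition 3.1.** *Suppose $H^3(H,V)=0$ for all finite-dimensional $V$. Then every $E\in D(X)$ with an $H$-cocycle $\theta$ lifts to $D_H(X)$.*

*Proof.* **Step 1: lifting maps of cofree modules.** Let $\Delta$ and $\epsilon_A$ be the comultiplication and counit of $A$. Define isomorphisms in $D(X)$ by
$$\tau=p_*\theta\colon A\otimes E\to TE,\qquad \tau_2=T(\tau)\circ(1_A\otimes\tau)\colon A\otimes A\otimes E\to T^2E,$$
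using $A\otimes TE=T(A\otimes E)$.

By flat base change, $T^2E$ is the direct image on $X$ of the pullback of $E$ along $(h_1,h_2,x)\mapsto h_1h_2x$. In this description $\tau_2$ is the direct image of $(1\times\sigma)^*\theta\circ p_{23}^*\theta$, which equals $(\mu\times1)^*\theta$. Both $\delta$ and $\Delta\otimes1$ are pullback of sections along $\mu\times1$. By naturality,
$$\delta\circ\tau=\tau_2\circ(\Delta\otimes1_E).\tag{3}$$

Call an $H$-module *cofree* if it has the form $W\otimes A$, with $W$ a vector space and coaction $1\otimes\Delta$. An $H$-linear map $d\colon W\otimes A\to W'\otimes A$ equals $(\lambda\otimes1_A)(1\otimes\Delta)$, where $\lambda=(1\otimes\epsilon_A)d$. Let
$$\tilde d\colon\operatorname{Av}(W\otimes E)\to\operatorname{Av}(W'\otimes E)$$
be adjoint to $f=(\lambda\otimes1_E)(1\otimes\tau^{-1})\colon W\otimes TE\to W'\otimes E$. Then $\Phi\tilde d=T(f)\circ(1\otimes\delta)$, and (3) gives
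$$\Phi\tilde d\circ(1\otimes\tau)=T(\lambda\otimes1_E)\,(1\otimes1_A\otimes\tau)\,(1\otimes\Delta\otimes1_E)=(1\otimes\tau)\circ(d\otimes1_E).$$
So $\tau$ identifies $\Phi\tilde d$ with $d\otimes1_E$.

**Step 2: a short cofree resolution.** Embed $A/k$ in a cofree module $J$, with quotient $I$. For finite-dimensional $V$ we have
$$\operatorname{Ext}^1_H(V,I)=H^3(H,V^*)=0.$$
Since modules are locally finite, $I$ is injective, so it is a summand of a cofree module $J'$. Let $J''$ be a countably infinite sum of copies of $J'$. Then $I\oplus J''\cong J''$ by Eilenberg's swindle. We obtain an exact sequence
$$0\to k\to J^0\xrightarrow{d^0}J^1\xrightarrow{d^1}J^2\to0$$
in which $J^0=A$, $J^1=J\oplus J''$ and $J^2=I\oplus J''$ are all cofree.

**Step 3: two cones.** Step 1 gives morphisms
$$N^0\xrightarrow{\tilde d^0}N^1\xrightarrow{\tilde d^1}N^2$$
in $D_H(X)$ lifting $J^\bullet\otimes E$, with each $N^i$ in the image of $\operatorname{Av}$. By (1), $\tilde d^1\tilde d^0=0$. Choose a distinguished triangle $N\xrightarrow{j}N^1\xrightarrow{\tilde d^1}N^2\to N[1]$, and factor $\tilde d^0=j\circ u$.

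The resolution splits as a sequence of vector spaces. So, with $Z=\ker d^1$, we may identify $\Phi j$ with the split monomorphism $Z\otimes E\to J^1\otimes E$. This forces $\Phi u$ to be $d^0\otimes1\colon J^0\otimes E\to Z\otimes E$, a split epimorphism with kernel $E$. Hence $\operatorname{Cone}(u)[-1]$ lifts $E$. ∎

Proposition 3.1, (2) and Theorem 0 prove **Theorem 1(1)**.

## 4. The tower $G_n$

**Lemma 4.1.** *Let $\pi\colon H\to G$ be a surjection of affine algebraic groups with connected kernel. For $n\gg0$, the homomorphism $G_n\to G$ lifts to $H$.*

*Proof.* We first lift $\widetilde L\to G$. The group $\widetilde L\times_GH$ is connected. Let $M$ be a Levi subgroup of it. Then $M\to\widetilde L$ is surjective. Its kernel $N$ is reductive, and is connected because it is a quotient of $\ker\pi$.

Let $\Sigma$ be the product of the almost simple factors of $[M,M]$ not contained in $N$. It centralises $N$. The map $\Sigma\to[\widetilde L,\widetilde L]$ is an isogeny onto a simply connected group, hence an isomorphism.

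Let $Q$ be a maximal torus of $N$, and put $C=Z(M)^\circ\,\Sigma\,Q$. Then $C$ surjects onto $\widetilde L$, and $Q$ is central in $C$. Since $Q$ is its own centraliser in $N$, we have $C\cap N=Q$. Now $C/\Sigma$ is a torus in which $Q$ embeds, and a subtorus is a direct factor. So there is a homomorphism $r\colon C\to Q$ restricting to the identity on $Q$. Its kernel maps isomorphically onto $\widetilde L$, which gives a lift $\widetilde L\to H$.

Through this lift, $\widetilde L$ acts on the Lie algebra $\mathfrak n$ of the unipotent radical of $H$. The equivariant surjection $\mathfrak n\to\mathfrak u$ has an equivariant linear section over $\mathfrak v$. For $n$ at least the class of $\mathfrak n$, the section extends uniquely to an equivariant Lie algebra homomorphism $\mathfrak f_n\to\mathfrak n$. Exponentiating gives the required lift $G_n\to H$. ∎

Let $G_\infty=\varprojlim G_n$, the affine group scheme with $\mathcal O(G_\infty)=\bigcup_n\mathcal O(G_n)$.

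**Lemma 4.2.** *$H^i(G_\infty,-)=0$ for $i\ge2$.*

*Proof.* It suffices to treat $i=2$ and a finite-dimensional module $V$. The module and a given Hochschild 2-cocycle are defined on some $G_n$. They determine an extension of $G_n$ by the vector group $V$. Apply Lemma 4.1 with $G_n$ in place of $G$; the tower of $G_n$ consists of the groups $G_m$. The extension splits after pullback to some $G_m$, so the 2-cocycle becomes a coboundary. ∎

**Proposition 4.3.** *If the perfect complex $E$ has a $G_n$-cocycle for some $n$, then $E$ lifts to $D_{G_m}(X)$ for $m\gg0$.*

*Proof.* Pull the cocycle back to $G_\infty$. By Proposition 3.1 and Lemmas 4.2 and 2.1, $E$ is represented by a bounded complex $P$ of coherent $G_\infty$-equivariant sheaves.

The comonad $T$ of $G_\infty$ is the increasing union of the comonads $T_m$ of the $G_m$, since the maps $G_\infty\to G_m$ are faithfully flat. By coherence, the finitely many coactions $P^i\to TP^i$ land in $T_mP^i$ for $m\gg0$. Then $P$ is a complex of $G_m$-equivariant sheaves. ∎

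A $G$-cocycle pulls back to a $G_n$-cocycle. So Proposition 4.3 and Theorem 0 prove **Theorem 1(2)**.

## 5. Proof of Theorem 2

For a scheme $Y$ and $g\in G(Y)$, write $E_Y$ for the pullback of $E$ to $Y\times X$, and $g$ for the induced automorphism of $Y\times X$. Let $\mathbb D=\operatorname{Spec}k[\varepsilon]/(\varepsilon^2)$, and regard $\xi\in\mathfrak g$ as a point of $G(\mathbb D)$.

**Lemma 5.1.** *Let $\mathrm{pr}\colon\mathbb D\times X\to X$ be the projection. The following are equivalent:*

1. *$\kappa_E(\xi)=0$.*
2. *The restriction morphism $\mathrm{pr}_*\xi^*E_{\mathbb D}\to E$ has a section.*
3. *There is an isomorphism $E_{\mathbb D}\to\xi^*E_{\mathbb D}$ restricting to the identity on $X$.*

*Proof.* Both versions of $\operatorname{At}_E$ project to the classical Atiyah class ([I, IV.2.3], [HT, §2]). That class is induced by the sequence of Fourier–Mukai kernels
$$0\to\Omega_X\to\mathcal O_{X\times X}/\mathcal I^2\to\mathcal O_X\to0,$$
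where $\mathcal I$ is the ideal of the diagonal.

Pullback of functions along $(\mathrm{pr},\mathrm{pr}\circ\xi)\colon\mathbb D\times X\to X\times X$ maps this sequence to
$$0\to\varepsilon\mathcal O_X\to\mathcal O_{\mathbb D\times X}\to\mathcal O_X\to0.$$
On the left-hand terms the map is, up to sign, contraction with the vector field of $\xi$. So $\pm\kappa_E(\xi)$ is the connecting morphism of the triangle $E\to\mathrm{pr}_*\xi^*E_{\mathbb D}\to E$. This proves that the first two conditions are equivalent.

By adjunction, a section is a morphism $E_{\mathbb D}\to\xi^*E_{\mathbb D}$ restricting to the identity. Such a morphism is invertible, because $\varepsilon$ is nilpotent. ∎

Put $R=\mathcal O(G)$ and
$$K=\mathbf R\Gamma(G\times X,\,p^*E^\vee\otimes\sigma^*E)\in D^b(R),\qquad M^i=H^i(K).$$
The complex $p^*E^\vee\otimes\sigma^*E$ has support proper over $G\times S$. Hence each $M^i$ is finitely generated over $R\otimes\mathcal O(S)$.

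Since $G\times X\to G$ is flat, for every affine $Y$ and $g\in G(Y)$ base change gives
$$K\otimes^{\mathbf L}_R\mathcal O(Y)\cong\mathbf R\!\operatorname{Hom}(E_Y,g^*E_Y).\tag{4}$$

The next lemma is a variant of the classical fact that a coherent module with a connection is locally free.

**Lemma 5.2.** *If $\kappa_E=0$, then $\operatorname{Tor}_j^R(M^i,R/\mathfrak m)=0$ for all $i$, all $j>0$ and all maximal ideals $\mathfrak m\subset R$.*

*Proof.* Fix $\xi\in\mathfrak g$. Let $\ell$ be the $\mathbb D$-automorphism $(g,x)\mapsto(\xi g,x)$ of $\mathbb D\times G\times X$. Pulling back the isomorphism of Lemma 5.1 along $1\times\sigma$ gives $(\sigma^*E)_{\mathbb D}\cong\ell^*(\sigma^*E)_{\mathbb D}$, reducing to the identity modulo $\varepsilon$. The same holds tautologically for $p^*E$.

Taking cohomology, we get an automorphism $1+\varepsilon\nabla_\xi$ of $M^i[\varepsilon]$. It is semilinear over the automorphism $1+\varepsilon\partial_\xi$ of $R[\varepsilon]$, where $\partial_\xi$ is the right-invariant derivation defined by $\xi$. Thus
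$$\nabla_\xi(fm)=\partial_\xi(f)m+f\nabla_\xi(m)\qquad(f\in R,\ m\in M^i).$$

Let $t_1,\dots,t_r$ be regular parameters of $R_{\mathfrak m}$. The $\partial_\xi$ generate the tangent sheaf of $G$. So suitable $R_{\mathfrak m}$-linear combinations of the $\nabla_\xi$ give operators $\nabla_1,\dots,\nabla_r$ on $M^i_{\mathfrak m}$ with $[\nabla_a,t_b]=\delta_{ab}$.

The operator $\nabla_a$ descends to $M^i_{\mathfrak m}/(t_1,\dots,t_{a-1})$ and preserves its $t_a$-power torsion submodule $N$. This submodule is finitely generated over the noetherian ring $R_{\mathfrak m}\otimes\mathcal O(S)$, so it is killed by some $t_a^s$. The identity $[\nabla_a,t_a^s]=s\,t_a^{s-1}$ then shows, by descending induction on $s$, that $N=0$.

So each $t_a$ is a nonzerodivisor on $M^i_{\mathfrak m}/(t_1,\dots,t_{a-1})$. The Koszul complex gives the claim. ∎

**(a) ⇒ (b).** By Lemma 5.2 and (4) at the identity $e\in G$,
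$$\operatorname{End}(E)=M^0/\mathfrak m_eM^0.$$
So $1_E$ extends to a morphism $p^*E\to\sigma^*E$. Its adjoint $s\colon E\to TE=\Phi\operatorname{Av}E$ satisfies $c\circ s=1$.

Represent $\operatorname{Av}E$ by a bounded complex. By Lemma 2.1 it is the filtered union of its coherent equivariant subcomplexes. Since $E$ is perfect, $s$ factors through $\Phi F$ for one such subcomplex $F$. Hence $E$ is a summand of $\Phi F$.

Suppose $X$ has an equivariant smooth embedding. Then every coherent equivariant sheaf is a quotient of an equivariant vector bundle [R, §3.1]. Resolve $F$ by a bounded above complex $P$ of such bundles. For $r\gg0$ we have $\operatorname{Hom}(E,\Phi P^{<-r})=0$, because $E$ is perfect and $X$ has finite cohomological dimension. So $E\to\Phi F$ factors through the brutal truncation $\Phi P^{\ge-r}$, and we may replace $F$ by the perfect complex $P^{\ge-r}$. The assertion about Atiyah classes follows from their naturality and Theorem 0.

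**(b) ⇒ (a).** The restriction morphism of Lemma 5.1 is natural on all of $D(X)$. It has a section at $\Phi F$, given by the equivariant structure. So it has a section at every summand of $\Phi F$.

From now on $\operatorname{Supp}E$ is proper. Taking $S=\operatorname{Spec}k$, the $M^i$ are finitely generated over $R$.

**(c) ⇒ (a).** Choose a dense affine open subset of $G$ on which all the $M^i$ are free, and a closed point $g$ in it. On this subset $K\cong\bigoplus M^i[-i]$. By (4), an isomorphism $E\to g^*E$ extends to a morphism
$$E_{\mathbb D}\to(\xi g)^*E_{\mathbb D}=g^*\xi^*E_{\mathbb D},$$
which is necessarily invertible. Hence $\xi^*E_{\mathbb D}\cong((g^{-1})^*E)_{\mathbb D}\cong E_{\mathbb D}$. After composing with an automorphism of $E$, this isomorphism restricts to the identity. Now apply Lemma 5.1.

**(a) ⇒ (d).** We construct the analogue of Mumford's theta group. By Lemma 5.2 the $M^i$ are projective, so $K\cong\bigoplus M^i[-i]$. By (4), the total space $\mathbb V\to G$ of the vector bundle $M^0$ represents the following functor on affine schemes:
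$$Y\mapsto\{(g,\varphi): g\in G(Y),\ \varphi\in\operatorname{Hom}_{D(Y\times X)}(E_Y,g^*E_Y)\}.$$

The cone of the universal $\varphi$ is perfect, with support proper over $\mathbb V$. Hence the pairs with $\varphi$ invertible are represented by an open subscheme $\widehat G\subset\mathbb V$, the complement of the image of that support. The law
$$(g,\varphi)(h,\psi)=(gh,\ h^*\varphi\circ\psi)$$
makes $\widehat G$ an algebraic group, acting on $X$ through $G$. By this very formula, the universal $\varphi$ is a $\widehat G$-cocycle on $E$.

The image of $\widehat G\to G$ is an open subgroup, so it is all of $G$. The kernel is the unit group of the finite-dimensional algebra $\operatorname{End}(E)$, so it is connected and affine. Thus $\widehat G$ is affine, and Lemma 4.1 gives a homomorphism $G_n\to\widehat G$ over $G$. Therefore $E$ has a $G_n$-cocycle. Proposition 4.3 and Theorem 0 give (d).

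**(d) ⇒ (c).** Condition (d) includes that $E$ lifts to $D_{G_n}(X)$, and $G_n(k)\to G(k)$ is surjective. This proves **Theorem 2**. ∎

**Remark.** Properness over $k$ cannot be dropped from (a) ⇒ (c) or (a) ⇒ (d). Let $\mathbb G_a$ act on $X=\operatorname{Spec}k[x,t^2,t^3]$ by translating $x$. The conductor square gives
$$\operatorname{Pic}X=(k[x,t]/t^2)^\times/k^\times\cong k[x].$$
The line bundle with class $x$ is not invariant. It has $\kappa=0$, because $X$ is affine.

## 6. Sharpness

**Proposition 6.1.** *Let $m\in\{1,2\}$, let $V$ be a finite-dimensional $G$-module, and let $0\ne\alpha\in H^{m+1}(G,V)$. There are a smooth projective $G$-variety $X$ and a perfect complex $E$ on $X$ with the following properties.*

1. *If $m=1$, then $E$ is a rank 2 vector bundle with $\kappa_E=0$. If $m=2$, then $E$ has a cocycle.*
2. *If $H\to G$ is a homomorphism of affine algebraic groups and $E$ lifts to $D_H(X)$, then $\alpha$ pulls back to zero in $H^{m+1}(H,V)$.*

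*Proof.* **Construction.** Represent $\alpha$ by an exact sequence of finite-dimensional modules
$$0\to V\to C^0\to\dots\to C^m\to k\to0,$$
and let $C=[C^0\to\dots\to C^m]$. We realise $C$ as the cohomology complex of a line bundle, by a construction in the style of Horrocks and Beilinson.

Let $G$ act trivially on $\mathbb P^m$, and put $W=H^0(\mathbb P^m,\mathcal O(1))$. The Koszul complex gives exact sequences
$$0\to\Omega^i\to\Lambda^iW\otimes\mathcal O(-i)\to\dots\to W\otimes\mathcal O(-1)\to\mathcal O\to0.$$
In the tensor product of $C$ with the Koszul complex, consider the terms
$$C^i\otimes\Lambda^aW\otimes\mathcal O(-a),\qquad0\le a\le i\le m,$$
which lie in degree $i-a$. They form a subcomplex $\mathcal B$, since the two differentials raise $i$ and lower $a$.

Filter $\mathcal B$ by $i$. The graded pieces are quasi-isomorphic to the bundles $C^i\otimes\Omega^i$, in degree 0. So $\mathcal B$ is quasi-isomorphic to an equivariant vector bundle $\mathcal V$. Its rank is at least 2, as $C^0$ and $C^m$ are nonzero.

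The terms with $a=0$ form the subcomplex $C\otimes\mathcal O$. All other terms have no cohomology on $\mathbb P^m$. Hence $\mathbf R\Gamma(\mathbb P^m,\mathcal V)\cong C$ in $D(\operatorname{Rep}G)$.

Put $X=\operatorname{Proj}\operatorname{Sym}\mathcal V$ and $\mathcal L=\mathcal O_X(1)$. Then
$$\mathbf R\Gamma(X,\mathcal L)\cong C\ \text{ in }D(\operatorname{Rep}G),\qquad H^0(X,\mathcal L^{-1})=0.$$
Let $q$ generate the trivial module $H^m(X,\mathcal L)=k$, and define $E$ by the triangle
$$\mathcal L[m-1]\to E\to\mathcal O_X\xrightarrow{q}\mathcal L[m].\tag{5}$$

**Property 1.** Since $q$ is invariant, the linearisations of $\mathcal O_X$ and $\mathcal L$ identify $p^*q$ with $\sigma^*q$. Completing to a morphism of triangles gives an isomorphism $\theta\colon p^*E\to\sigma^*E$. For $m=1$, Theorem 2 then gives $\kappa_E=0$.

For $m=2$, the cohomology sheaves of $E$ are $\mathcal H^{-1}=\mathcal L$ and $\mathcal H^0=\mathcal O_X$. The two sides of the cocycle identity for $\theta$ induce the same maps on cohomology sheaves. By the truncation triangles, their difference factors through a morphism from $\mathcal H^0$ of the source to $\mathcal H^{-1}[1]$ of the target. The space of such morphisms is
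$$\mathcal O(G\times G)\otimes H^1(X,\mathcal L)=\mathcal O(G\times G)\otimes H^1(C)=0.$$
So $\theta$ is a cocycle.

**Property 2.** Suppose $E\cong\Phi F$ with $F\in D_H(X)$. Then (5) lifts, up to isomorphism, to a triangle
$$\mathcal L'[m-1]\to F\to\mathcal O'\xrightarrow{q'}\mathcal L'[m],$$
where $\mathcal L'$ and $\mathcal O'$ are some $H$-linearisations of $\mathcal L$ and $\mathcal O_X$. For $m=2$ this is the truncation triangle of $F$. For $m=1$, $F$ is an equivariant sheaf, and its subsheaf $\mathcal L$ is stable because $\mathcal O(H)\otimes H^0(X,\mathcal L^{-1})=0$. In both cases $\Phi q'$ is a nonzero multiple of $q$.

As $H^0(X,\mathcal O_X)=k$, two linearisations of a line bundle differ by a character. After twisting $F$, we may assume $\mathcal O'=\mathcal O_X$ and $\mathcal L'=\mathcal L\otimes\chi$ for a character $\chi$ of $H$.

Applying $\mathbf R\Gamma$ to $q'$ gives a morphism $k\to C\otimes\chi[m]$ in $D(\operatorname{Rep}H)$ that is an isomorphism on $H^0$. So $\chi$ is trivial, and the triangle $V[m]\to C[m]\to k$ splits over $H$. Its connecting morphism is $\pm\alpha$, so $\alpha$ pulls back to zero. ∎

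**Proof of Theorem 1(3).** If $\dim U\geq3$, then by (2) there is a nonzero class in some $H^3(G,V)$. Apply Proposition 6.1 with $m=2$ and $H=G$. The resulting $E$ has a cocycle but does not lift, so $\operatorname{At}_E$ does not lift either. ∎

**Lemma 6.2.** *If $\dim U\ge2$, then for every $n$ there are a finite-dimensional $G$-module $V$ and a class in $H^2(G,V)$ whose pullback to $G_n$ is nonzero.*

*Proof.* We use a truncated Magnus embedding. Let $\mathcal A$ be the enveloping algebra of $\mathfrak u$ modulo the $(n+1)$st power of its augmentation ideal. Form the nilpotent Lie algebra $(\mathcal A\otimes\mathfrak v)\rtimes\mathfrak u$, where the first factor is abelian and $\mathfrak u$ acts by left multiplication on $\mathcal A$. Let $\mathfrak h$ be the subalgebra generated by the elements $\tilde x=(1\otimes x,x)$ for $x\in\mathfrak v$.

This subalgebra is $L$-stable and surjects onto $\mathfrak u$, with abelian kernel $V$. So $H=\exp(\mathfrak h)\rtimes L$ is an extension of $G$ by $V$, and defines a class $\alpha\in H^2(G,V)$. Moreover $\mathfrak h/[\mathfrak h,\mathfrak h]\to\mathfrak u/[\mathfrak u,\mathfrak u]$ is an isomorphism, since $\mathfrak h$ is generated by $\dim\mathfrak v$ elements.

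As $\dim U\geq 2$, there are linearly independent $x,y\in\mathfrak v$. By induction on $j$, the first component of $(\operatorname{ad}\tilde x)^j\tilde y$ is congruent to $x^j\otimes y$ modulo $\mathcal A\otimes x$. Also $x^n\ne0$ in $\mathcal A$, as one sees in the quotient $\operatorname{Sym}(\mathfrak u/[\mathfrak u,\mathfrak u])/(\text{degree}>n)$. So $\mathfrak h$ has a nonzero bracket of length $n+1$.

If $\alpha$ vanished on $G_n$, then $G_n\to G$ would lift to $H$. The induced map $\mathfrak f_n\to\mathfrak h$ would be surjective on abelianisations, hence surjective. This is impossible, because brackets of length $n+1$ vanish in $\mathfrak f_n$. ∎

**Proof of Theorem 3.** If condition 2 holds, then $G_n=G$, and Theorem 2 gives condition 1.

If $\dim U\ge2$, Lemma 6.2 and Proposition 6.1 with $m=1$ give the rank 2 bundles in the last assertion. In particular, condition 1 fails.

Finally, suppose $[L,L]$ is not simply connected, and let $\Sigma$ be its universal cover. Choose an irreducible $\Sigma$-module $V$ on which $\ker(\Sigma\to[L,L])$ acts nontrivially. Let $G$ act on the projective space of lines in $V$ through $L/Z(L)=\Sigma/Z(\Sigma)$. The bundle $E=\mathcal O(-1)$ has $\operatorname{Ext}^1(E,E)=0$, so $\kappa_E=0$.

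A $G$-linearisation of $E$ would give a $\Sigma$-linearisation on which the kernel acts trivially. But $\Sigma$ has no nontrivial characters, so the tautological linearisation is the only one. Thus condition 1 fails again. ∎

## 7. Two consequences

For reductive groups, the finite cover disappears when the Atiyah class is written in dual form.

**Corollary 7.1.** *Let $G$ be reductive and $X$ of finite type. Let $E$ be indecomposable, with proper support and $\kappa_E=0$. Then $E$ lifts to $D_{\widetilde L}(X)$, uniquely up to isomorphism and twisting by a character. The morphism*
$$\operatorname{At}_E\colon E^\vee\otimes E\to\mathbb L_X[1]$$
*lifts to $D_G(X)$ itself.*

*Proof.* A lift $F$ exists by Theorem 2. Let $F'$ be another. The algebra $\operatorname{End}(E)$ is local with residue field $k$. So the non-isomorphisms form an $\widetilde L$-stable hyperplane in $\operatorname{Hom}(\Phi F,\Phi F')$. A complementary stable line is spanned by an isomorphism, which becomes invariant after twisting $F'$ by a character. By reductivity it then lifts to an isomorphism in $D_{\widetilde L}(X)$ [E, Theorem 9.6].

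The finite central kernel of $\widetilde L\to G$ acts trivially on $X$. So $D_{\widetilde L}(X)$ decomposes according to its characters, and $D_G(X)$ is the factor for the trivial character. Since $E$ is indecomposable, $F$ lies in a single factor. Hence the morphism $F^\vee\otimes F\to\mathbb L_X[1]$ given by Theorem 0 lies in $D_G(X)$. ∎

Ricolfi's application to obstruction theories [R, §5] assumes that the group is reductive. Given a cocycle on the universal complex, this assumption can be relaxed.

**Corollary 7.2.** *Let $Y\to B$ be smooth and projective of relative dimension $d$. Let $M\to B$ be a fine moduli scheme of simple perfect complexes of nonzero rank, as in [HT, §4], with universal complex $E$ on $X=Y\times_BM$. Suppose $G$ acts on $Y$ and $M$ over $B$, that $X$ and $M$ have equivariant smooth embeddings, and that $E$ has a cocycle. Then the Huybrechts–Thomas obstruction theory is $G_n$-equivariant for $n\gg0$, and it is $G$-equivariant if $\dim U\le2$.*

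*Proof.* Let $H$ be $G_n$ or $G$ respectively. By Theorem 1, $E$ and $\operatorname{At}_E$ lift to $D_H(X)$. So does the traceless relative class
$$a\colon\mathbf R\mathcal Hom(E,E)_0\to\pi^*\mathbb L_{M/B}[1],$$
where $\pi\colon X\to M$ is the projection.

The obstruction theory is the image of $a$ under Grothendieck duality. Explicitly, it is $\mathbf R\pi_*(a\otimes\omega_\pi)[d-1]$, followed by the projection formula and the trace
$$\mathbf R\pi_*\omega_\pi[d]\to R^d\pi_*\omega_\pi\to\mathcal O_M.$$
The derived functors and the projection formula are available equivariantly [R, §3.3]. The first arrow of the trace is a truncation. The second is an equivariant map of sheaves, because it commutes with base change [C, §3.6]. So the composite lifts to $D_H(M)$. ∎

## References

[BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[C] B. Conrad, *Grothendieck duality and base change*, Lecture Notes in Math. 1750, Springer, 2000.

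[E] A. Elagin, *Cohomological descent theory for a morphism of stacks and for equivariant derived categories*, arXiv:1103.3135.

[HNR] J. Hall, A. Neeman, D. Rydh, *One positive and two negative results for derived categories of algebraic stacks*, J. Inst. Math. Jussieu 18 (2019), 1087–1111.

[Ho] G. Hochschild, *Cohomology of algebraic linear groups*, Illinois J. Math. 5 (1961), 492–519.

[HT] D. Huybrechts, R. P. Thomas, *Deformation-obstruction theory for complexes via Atiyah and Kodaira–Spencer classes*, Math. Ann. 346 (2010), 545–569; erratum, 358 (2014), 561–563.

[I] L. Illusie, *Complexe cotangent et déformations I*, Lecture Notes in Math. 239, Springer, 1971.

[K] N. Kuhn, *The Atiyah class on algebraic stacks*, Forum Math. Sigma 12 (2024); arXiv:2306.13934.

[P] A. Polishchuk, *K-theoretic exceptional collections at roots of unity*, arXiv:0809.1194.

[R] A. T. Ricolfi, *The equivariant Atiyah class*, arXiv:2003.05440.

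[S] P. Seidel, *Lagrangian homology spheres in $(A_m)$ Milnor fibres via $\mathbb C^*$-equivariant $A_\infty$-modules*, arXiv:1202.1955.
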